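\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=410pt,hmarginratio=1:1]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Eff}{\Lambda_{\mathrm{eff}}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathbb{V}}

\title{The jumping locus of Manin's \MakeLowercase{b}-constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the locus where the $b$-constant jumps in a family with a
Noether--Lefschetz locus, provided that the adjoint divisor of the generic
fiber has a good model. Over a number field the jumps are then confined to a
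thin set. Without a good model both statements fail: we construct families
with constant Hodge structure in which the $b$-constant jumps at all but
finitely many integers.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a big $\QQ$-divisor on a smooth projective variety $X$ over an
algebraically closed field of characteristic $0$, and write
$\Eff(X)\subset N^1(X)_\RR$ for the pseudo-effective cone. Put
\[a(X,L)=\min\{u\in\RR \mid K_X+uL\in \Eff(X)\},\]
and let $b(X,L)$ be the codimension of the minimal supported face of $\Eff(X)$
containing $K_X+a(X,L)L$. A supported face is the zero set in $\Eff(X)$ of a
linear form that is nonnegative on $\Eff(X)$. For singular $X$ both constants
are computed on a resolution.

Sengupta \cite{Sen} proved that, in a family over a base $T$, the $b$-constant
takes its generic value outside a countable union of proper subvarieties of
$T$. He also proved that finitely many subvarieties suffice when the fibers
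are uniruled and $L$ is nef. In the remaining cases his theorem does not say
what the subvarieties are. Over a countable field it does not produce any
closed fiber with the generic value.

We answer these questions when $K_X+a(X,L)L$ has a \emph{good model}, meaning
that on some resolution it is the sum of a semi-ample class and an exceptional
divisor (Definition \ref{good}). This covers Sengupta's uniruled case. It also
covers every big $L$ on a variety that is not of general type and has a good
minimal model. By a \emph{family} we mean a projective morphism of
geometrically irreducible varieties with geometrically integral generic fiber.
We write $\eta$ for the generic point of the base and $\Hdg$ for the space of
rational Hodge classes.

\begin{thm}\label{A}
Let $f:X\to T$ be a family over $\CC$ and $L$ an $f$-big $\QQ$-Cartier
divisor. Suppose that $(X_{\overline\eta},L_{\overline\eta})$ has a good model.
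After replacing $T$ by a connected finite \'etale cover of a smooth dense open
subset, there is a polarizable variation of Hodge structure $\VV$ of weight $2$
on $T$ such that
\[a(X_t,L_t)=a(X_{\overline\eta},L_{\overline\eta}),\qquad
b(X_t,L_t)=\dim \Hdg(\VV_t)\]
for every $t\in T(\CC)$. Thus the jumping locus of the $b$-constant is exactly
the Noether--Lefschetz locus of $\VV$.

More precisely, there are smooth projective families $Y\to T$ and $Z\to T$,
with $Y_t$ a resolution of $X_t$ and $Z_t$ a resolution of the base of the good
model, and an integer $c$, such that
\[b(X_t,L_t)=\rho(Y_t)-\rho(Z_t)-c,\qquad
\dim\VV_t^{2,0}=h^{2,0}(Y_t)-h^{2,0}(Z_t).\]
\end{thm}

In particular the $b$-constant is constant on general fibers whenever all
holomorphic $2$-forms on $Y_t$ come from $Z_t$. This recovers
\cite[Theorem 1.2]{Sen}; see Remark \ref{uniruled}. Over number fields we
obtain a form of Hilbert irreducibility.

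\begin{thm}\label{B}
Let $f:X\to T$ be a family over a number field $k$ and $L$ an $f$-big
$\QQ$-Cartier divisor. If $(X_{\overline\eta},L_{\overline\eta})$ has a good
model, then for all $t\in T(k)$ outside a thin set, the $a$- and $b$-constants
of $(X_{\overline t},L_{\overline t})$ equal those of
$(X_{\overline\eta},L_{\overline\eta})$.
\end{thm}

Good minimal models of non-uniruled varieties exist in dimension at most
three, and abundance and nonvanishing in all dimensions have been announced in
\cite{OAI}. Our proofs do not use that announcement. Granting the existence of
good minimal models, two cases remain: uniruled fibers with $L$ not nef, and
fibers of general type. The conclusions about the $b$-constant fail in both.

\begin{thm}\label{C}
There are a dense open subset $T\subset\mathbb{A}^1_\QQ$ and two smooth
projective families of threefolds over $T$, each with a Cartier divisor $L$,
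such that:
\begin{itemize}
\item[(1)] in the first family the fibers are rational, $L_t$ is big, and the
$a$-constant is $1$;
\item[(2)] in the second family the fibers have ample canonical class, $L_t$
is ample, and the $a$-constant is $-1$.
\end{itemize}
In both families every fiber has $b_2=\rho=11$. The $b$-constant is $10$ on
the geometric generic fiber and at every $t\in T(\CC)$ outside
$\frac1{200}\ZZ$, and it is at most $9$ at every integer $t\in T(\QQ)$.
\end{thm}

A cofinite set of integers is not thin. Part (1) also shows that the nefness
hypothesis in \cite[Theorem 1.2]{Sen} cannot be dropped.

The closest earlier work, besides \cite{Sen}, is the description of $b(X,L)$
by vertical and exceptional divisors for uniruled $X$ and nef $L$ in
\cite{HTT,LTT}. Zariski dense jumping at constant Picard rank was found for
nefness of $\RR$-divisors by Lesieutre \cite{Les} and for volumes by Pan and
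Shen \cite{PS}. Like theirs, our examples start from $(-2)$-curves on blow-ups
of the plane.

The two constants are the exponents in Manin's conjectural asymptotic
$B^a(\log B)^{b-1}$ for rational points of bounded height \cite{BM}. Our
results are limited to the geometric invariants and make no progress on the
asymptotic itself. We also note that some authors define $b(X,L)$ as the
dimension of the dual face. The two definitions can differ where $\Eff(X)$ is
not locally polyhedral, and we use the one in \cite{Sen} throughout.

The proofs go as follows. The main step is to compute the minimal supported
face without assuming that the cone is polyhedral near it. Its span turns out
to be the algebraic part of a sub-Hodge structure of $H^2(Y,\QQ)$ that is
defined topologically. This substructure forms a local system, and $\VV$ is
the quotient. For Theorem \ref{C} we blow up nine points on a cuspidal cubic.
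The group law of the cubic is additive, so $(-2)$-curves appear along
arithmetic progressions.

Section 2 contains the preliminaries. Theorems \ref{A} and \ref{B} are proved
in Section 3, and Theorem \ref{C} in Section 4.

\section{Preliminaries}

The $a$- and $b$-constants are unchanged by pullback along birational
morphisms \cite{HTT} and by extension of algebraically closed fields
\cite[Section 2]{Sen}. Unless stated otherwise we work over $\CC$.

\subsection{Noether--Lefschetz loci}
Let $\VV$ be a polarizable variation of $\QQ$-Hodge structure of weight $2$,
admitting an integral structure, on a smooth connected variety $T$. Its
Noether--Lefschetz locus is the set of $t$ at which $\dim\Hdg(\VV_t)$ exceeds
its minimum. By \cite{CDK} it is a countable union of proper closed
subvarieties. Polarizable Hodge structures form a semisimple category, so the
functor $\Hdg$ is exact on them.

Let $k$ be a number field. A subset of $T(k)$ is \emph{thin} if it lies in a
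finite union of images of sets $T'(k)$, where each $T'\to T$ is generically
finite onto its image and has no rational section.

\begin{thm}[Andr\'e \cite{And}; see {\cite[Section 8]{MP}}]\label{andre}
For a smooth projective family $X\to T$ over a number field $k$, the set of
$t\in T(k)$ with $\rho(X_{\overline t})>\rho(X_{\overline\eta})$ is thin.
\end{thm}

\subsection{Good models}

\begin{defn}\label{good}
A \emph{good model} of $(X,L)$ consists of a resolution $p:Y\to X$, a
birational morphism $q:Y\to X'$ and a surjective morphism $\pi:X'\to S$ with
connected fibers, where $X'$ and $S$ are normal and projective, such that
\[K_Y+a(X,L)\,p^*L\equiv q^*\pi^*A+N.\]
Here $A$ is an ample $\RR$-divisor on $S$ and $N$ is an effective
$q$-exceptional $\RR$-divisor. We call $S$ the base. It may be a point, in
which case $A=0$.
\end{defn}

The left side is not big, so $\dim S<\dim X$.

\begin{prop}\label{exist}
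Let $X$ be smooth and projective and $L$ big. Then $(X,L)$ has a good model in
each of the following cases:
\begin{itemize}
\item[(a)] $X$ is uniruled and $L$ is nef;
\item[(b)] $X$ is not of general type and has a minimal model with semi-ample
canonical divisor.
\end{itemize}
\end{prop}

\begin{proof}
Put $a=a(X,L)$. In case (a) we have $a>0$, and there is a big effective
divisor $\Delta\sim_\RR aL$ with $(X,\Delta)$ klt. By \cite{BCHM} the pair has
a minimal model $(X',\Delta')$ with $K_{X'}+\Delta'$ semi-ample. In case (b),
$K_X$ is pseudo-effective and not big, so $a=0$, and we take $\Delta=0$.

Let $p,q$ be a common resolution of $X$ and $X'$. The divisor
$p^*(K_X+\Delta)-q^*(K_{X'}+\Delta')$ is effective and $q$-exceptional. So is
$K_Y-p^*K_X$, because $X\dashrightarrow X'$ is a birational contraction. Take
$N$ to be their sum and $\pi$ to be the fibration defined by $K_{X'}+\Delta'$.
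\end{proof}

\subsection{Exceptional divisors}
For a prime divisor $G$ on a smooth projective variety $F$, a pseudo-effective
class $M$ and an ample class $H$, put
\[\sigma_G(M)=\lim_{\epsilon\to0^+}\inf\{\mathrm{mult}_GD\mid D\ge0,\
D\equiv M+\epsilon H\}.\]
We use the following facts from \cite[Chapter III]{Nak}.
\begin{itemize}
\item The function $\sigma_G$ is homogeneous, subadditive and lower
semicontinuous on $\Eff(F)$.
\item For distinct primes $G_1,\dots,G_r$, the class
$M-\sum_j\sigma_{G_j}(M)G_j$ is pseudo-effective, and each $\sigma_{G_j}$
vanishes on it.
\item If $E\geq 0$ is exceptional for a birational morphism to a normal
projective variety, then $\sigma_G(E)=\mathrm{mult}_GE$.
\end{itemize}

\begin{lem}\label{exc}
Let $G_1,\dots,G_r$ be distinct prime divisors on $F$, all exceptional for one
birational morphism to a normal projective variety. There is a linear form
$\alpha$ on $N^1(F)_\RR$, nonnegative on $\Eff(F)$ and zero on each $G_j$,
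such that every $M\in\Eff(F)$ with $\alpha(M)=0$ satisfies
$M\equiv\sum_j\sigma_{G_j}(M)G_j$.
\end{lem}

\begin{proof}
Let $R$ be the span of the $G_j$, and write $\sigma_j=\sigma_{G_j}$ and
$M^\circ=M-\sum_j\sigma_j(M)G_j$. We first show:
\begin{equation}\label{star}
M_1,M_2\in\Eff(F),\quad M_1+M_2\in R\quad\Longrightarrow\quad
M_1^\circ=M_2^\circ=0.
\end{equation}
Write $M_1+M_2+E_-\equiv E_+$, where $E_\pm$ are effective combinations of the
$G_j$. Subadditivity gives
\[\sigma_j(M_1)+\sigma_j(M_2)+\mathrm{mult}_{G_j}E_-\ge
\mathrm{mult}_{G_j}E_+ .\]
Hence the sum of $M_1^\circ$, $M_2^\circ$ and an effective divisor is
numerically trivial. As $\Eff(F)$ contains no line, \eqref{star} follows.

Next we show that $\Eff(F)+R$ is closed. Suppose $M_k+r_k$ converges, with
$M_k\in\Eff(F)$ and $r_k\in R$. After changing $r_k$ we may assume
$M_k=M_k^\circ$. It suffices to show that the $M_k$ are bounded. If they are
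not, a subsequence of $M_k/\|M_k\|$ converges to a nonzero class
$M\in\Eff(F)\cap R$. Lower semicontinuity gives $M=M^\circ$, contradicting
\eqref{star}.

By \eqref{star}, the largest linear subspace of $\Eff(F)+R$ is $R$. So the
image of $\Eff(F)$ in $N^1(F)_\RR/R$ is a closed cone containing no line. Take
$\alpha$ to be a linear form on the quotient that is positive on the nonzero
elements of this cone. If $M\in\Eff(F)$ and $\alpha(M)=0$, then $M\in R$, and
$M^\circ=0$ by \eqref{star}.
\end{proof}

\subsection{Classes that are trivial on the fibers}
The next lemma is a cohomological form of a theorem of Lehmann \cite{Leh}. We
include the standard argument with currents.

\begin{lem}\label{vert}
Let $g:Y\to Z$ be a surjective morphism of smooth projective varieties with
connected fibers of general dimension $d>0$. Suppose $g$ is smooth over the
complement of a divisor $\Theta\subset Z$. If $M\in\Eff(Y)$ is numerically
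trivial on a general fiber, then $M$ lies in the span of $g^*H^2(Z,\RR)$ and
the components of $g^{-1}(\Theta)$.
\end{lem}

\begin{proof}
Put $Z^\circ=Z\setminus\Theta$ and $Y^\circ=g^{-1}(Z^\circ)$. Choose a closed
positive current $P$ in the class $M$, and K\"ahler forms $\omega_Y$ and
$\omega_Z$. The positive measure
$P\wedge\omega_Y^{d-1}\wedge g^*\omega_Z^{\dim Z}$ has total mass zero. Take
local coordinates $(z,w)$ on $Y^\circ$ with $g(z,w)=z$. The coefficients
$P_{w_i\overline w_i}$ then vanish. By positivity, so does every coefficient
having an index $w_i$ or $\overline w_i$. Since $P$ is closed, the other
coefficients are independent of $w$. The fibers are connected, so
$P|_{Y^\circ}$ is the pullback of a closed current on $Z^\circ$.

Thus $M|_{Y^\circ}\in g^*H^2(Z^\circ,\RR)$. This class has weight $2$, and
morphisms of mixed Hodge structures are strict. So it is the pullback of an
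element of $W_2H^2(Z^\circ,\RR)$, which is the image of $H^2(Z,\RR)$
\cite{Del}. Finally, the kernel of $H^2(Y,\RR)\to H^2(Y^\circ,\RR)$ is spanned
by the components of $g^{-1}(\Theta)$.
\end{proof}

\section{Families with a good model}

We begin with a single fiber. When $Z$ is a point, we regard $B=0$ as big.

\begin{prop}\label{face}
Let $g:Y\to Z$ and $\Theta$ be as in Lemma \ref{vert}. Let $B$ be a big
$\RR$-divisor on $Z$ and $N$ an effective $\RR$-divisor on $Y$. Suppose that,
for a general fiber $F$, the divisor $N|_F$ is exceptional for a birational
morphism from $F$ to a normal projective variety. Let $W\subset H^2(Y,\QQ)$ be
spanned by $g^*H^2(Z,\QQ)$ and the components of $g^{-1}(\Theta)$ and of $N$.

Then $D=g^*B+N$ is pseudo-effective and not big, and the minimal supported
face of $\Eff(Y)$ containing $D$ spans $\Hdg(W)\otimes\RR$.
\end{prop}

\begin{proof}
The class $D$ is pseudo-effective by construction. Let $\mathcal{F}$ be its
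minimal supported face. The map $g^*$ is an injective morphism of Hodge
structures. So $\Hdg(W)$ is spanned by $g^*N^1(Z)_\QQ$ and the components of
$g^{-1}(\Theta)$ and $N$.

If $E$ is one of these components, then $D-\epsilon E$ is pseudo-effective for
small $\epsilon>0$, so $E\in\mathcal{F}$. If $M\in N^1(Z)_\RR$, then the
classes $B\pm\epsilon M$ are big for small $\epsilon$, and
\[2D=g^*(B+\epsilon M)+g^*(B-\epsilon M)+2N.\]
Hence $g^*M$ lies in the span of $\mathcal{F}$. This proves one inclusion.

For the other, let $N_i$ be the components of $N$ that dominate $Z$. In each
rational numerical class that contains an effective $\QQ$-divisor, choose one.
Whenever possible, choose it without any $N_i$ as a component. This gives
countably many divisors, so we can take a very general fiber $F$ with two
properties:
\begin{itemize}
\item none of the chosen divisors contains $F$;
\item those containing no $N_i$ contain no component $G_j$ of $N|_F$.
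\end{itemize}
By the first property, restriction maps $\Eff(Y)$ into $\Eff(F)$. Let $\alpha$
be the form given by Lemma \ref{exc} for the $G_j$. Then
$M\mapsto\alpha(M|_F)$ is nonnegative on $\Eff(Y)$, positive on ample classes,
and zero on $D$. So $D$ is not big, and this form vanishes on $\mathcal{F}$.

Let $M\in\mathcal{F}$ and put $M'=M-\sum_i\sigma_{N_i}(M)N_i$. This class is
pseudo-effective, $\alpha(M'|_F)=0$, and $\sigma_{N_i}(M')=0$ for all $i$. The
last condition means that $M'$ is a limit of classes of effective
$\QQ$-divisors whose multiplicities along the $N_i$ tend to $0$. After
removing these components, $M'$ is a limit of classes of effective
$\QQ$-divisors containing no $N_i$. The second property of $F$ and lower
semicontinuity now give $\sigma_{G_j}(M'|_F)=0$ for all $j$. Hence
$M'|_F\equiv0$ by Lemma \ref{exc}.

By Lemma \ref{vert}, $M'$ lies in $W_\RR$, and therefore so does $M$. Both $W$
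and $N^1(Y)_\QQ$ are rational subspaces, so
$W_\RR\cap N^1(Y)_\RR=\Hdg(W)\otimes\RR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $a=a(X_{\overline\eta},L_{\overline\eta})$ and take a good model of the
geometric generic fiber. Let $Z$ be a resolution of its base, and $B$ the
pullback of $A$ to $Z$. Replacing $Y$ by a higher resolution adds an effective
$q$-exceptional divisor to the pullback of $N$. We may therefore assume that
$g:Y\to Z$ is a morphism. Choose a divisor $\Theta\subset Z$ outside which $g$
is smooth.

These data, and the irreducible components $E_1,\dots,E_m$ of
$g^{-1}(\Theta)\cup\operatorname{Supp}N$, are defined over a finite extension
of $\CC(T)$. We spread them out over a finite \'etale cover of a smooth open
subset of $T$ and keep the same notation. After shrinking, $Y$ and $Z$ are
smooth and projective over $T$, and for every $t$:
\begin{itemize}
\item $p_t$ and $q_t$ are birational, and $q_t(\operatorname{Supp}N_t)$ has
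codimension at least $2$;
\item $g_t$ is surjective with connected fibers, and smooth over the
complement of the divisor $\Theta_t$;
\item the $E_{i,t}$ are the irreducible components of
$g_t^{-1}(\Theta_t)\cup\operatorname{Supp}N_t$;
\item $L_t$ and $B_t$ are big, and
$K_{Y_t}+a\,p_t^*L_t\equiv g_t^*B_t+N_t$.
\end{itemize}
A general fiber $F$ of $g_t$ maps birationally onto $q_t(F)$, and by the first
condition the image of $N_t|_F$ has codimension at least $2$ there. So
Proposition \ref{face} applies to every $t$.

It follows that $K_{Y_t}+a\,p_t^*L_t$ is pseudo-effective and not big. As
$L_t$ is big, $a(X_t,L_t)=a$. The subspaces
\[W_t=g_t^*H^2(Z_t,\QQ)+\sum_i\QQ\,[E_{i,t}]\subset H^2(Y_t,\QQ)\]
form a subvariation of Hodge structure, because $g_t^*$ is a morphism of
variations and the $[E_{i,t}]$ are flat Hodge classes. Let $\VV$ be the
quotient. By Proposition \ref{face} and the exactness of $\Hdg$,
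\[b(X_t,L_t)=\rho(Y_t)-\dim\Hdg(W_t)=\dim\Hdg(\VV_t).\]
The minimum of this function is attained at very general points, so it is the
generic value by \cite[Theorem 1.1]{Sen}.

Finally, $W_t/g_t^*H^2(Z_t,\QQ)$ is spanned by Hodge classes and has constant
dimension $c$. Therefore $\dim\Hdg(W_t)=\rho(Z_t)+c$ and
$\dim W_t^{2,0}=h^{2,0}(Z_t)$. This gives the last two formulas.
\end{proof}

\begin{rem}\label{uniruled}
In case (a) of Proposition \ref{exist}, a general fiber of $\pi$ carries a klt
pair with big boundary and numerically trivial log canonical class. It is
therefore rationally connected \cite{HM}. Then $R^ig_*\OO_Y=0$ for $i>0$
\cite[Theorem 7.1]{Kol}, so $h^{2,0}(Y_t)=h^{2,0}(Z_t)$. Every class in
$\VV_t$ is thus a Hodge class, and $b(X_t,L_t)$ is the rank of $\VV$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
Proper closed subsets of $T$ contribute thin sets. After resolving $X$ and
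shrinking $T$, we may thus assume that $f$ is smooth. Fix an embedding
$k\subset\CC$. A good model of the geometric generic fiber remains one after
extension of the field. Apply Theorem \ref{A} to $f_\CC$, obtaining a finite
\'etale cover $T'\to U$ of an open subset $U\subset T_\CC$. The points of
$T(k)$ outside $U$ are not Zariski dense, so they form a thin set. By Theorem
\ref{andre}, it remains to consider $t\in T(k)\cap U$ with
$\rho(X_{\overline t})=\rho(X_{\overline\eta})$.

Choose $t'\in T'(\CC)$ over $t$. The number $b_2-\rho$ is a birational
invariant of smooth projective varieties. So $\rho(Y_{t'})$ takes its generic
value, which is its minimum. We have
\[\rho(Y_{t'})=\dim\Hdg(W_{t'})+\dim\Hdg(\VV_{t'}),\]
and both summands attain their minima at very general points. Hence both are
minimal at $t'$, and Theorem \ref{A} gives the result.
\end{proof}

\section{Families without a good model}

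\subsection{Nine points on a cuspidal cubic}
The smooth locus of the projective cubic $y=x^3$ is its affine part. The
coordinate $x$ identifies it with the additive group, with the flex $(0,0)$ as
origin. Put
\[s_1=t+\tfrac{2}{100},\qquad s_i=\tfrac{i}{100}\quad(2\le i\le8),\qquad
s_9=\tfrac{63}{100}-t,\]
so that $\sum s_i=1$. Let $T\subset\mathbb{A}^1_\QQ$ be the open set where the
$s_i$ are distinct. Let $S\to T$ be the blow-up of $\mathbb{P}^2_T$ along the
nine sections $(s_i,s_i^3)$. On a geometric fiber $S_t$, write $h$ for the
class of a line and $e_i$ for the exceptional classes. The strict transform
$C$ of the cubic is irreducible and anticanonical, with $C^2=0$. In particular
it is nef.

The description of $(-2)$-curves below is classical; see for example
\cite{Har}.

\begin{lem}\label{nine}
Let $r(t)$ be the dimension of the minimal supported face of $\Eff(S_t)$
containing $C$. Then $r(t)=1$ if $t\notin\frac1{200}\ZZ$, including when $t$
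is the geometric generic point. If $t\in\ZZ$, then $r(t)\ge2$.
\end{lem}

\begin{proof}
By the Hodge index theorem, the nef classes orthogonal to $C$ are its
multiples. So the face is $C^\perp\cap\Eff(S_t)$. By Zariski decomposition it
is spanned by $C$ and the irreducible curves disjoint from $C$.

For an integral class $\delta=dh-\sum m_ie_i\in C^\perp$, put
$\tau(\delta)=\sum m_is_i$. The line bundle $\OO(\delta)|_C$ is trivial exactly
when $\tau(\delta)=0$. Since $\tau(C)=1$, an irreducible curve disjoint from
$C$ is not proportional to $C$. By the Hodge index theorem and adjunction, it
has square $-2$.

The lattice $C^\perp/\ZZ C$ is $E_8(-1)$. Its $240$ roots are represented by
$e_i-e_j$ and $\pm(h-e_i-e_j-e_l)$, with distinct indices. So a curve disjoint
from $C$ can exist only if some $s_i-s_j$ or $s_i+s_j+s_l$ is an integer. Those
of these expressions that do not involve $t$ are nonzero and have absolute
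value less than $1$. The others have the form $\pm t+\gamma$ or
$\pm2t+\gamma$ with $\gamma\in\frac1{100}\ZZ$. This proves the first
assertion.

Now let $t\in\ZZ$ and $\delta=e_2-e_1-tC$. Then $\delta^2=-2$ and
$\tau(\delta)=0$. Suppose that neither $\delta$ nor $-\delta$ is effective.
Serre duality gives $h^2(\delta)=h^0(-C-\delta)=0$ and
$h^2(\delta-C)=h^0(-\delta)=0$. Riemann--Roch gives $\chi(\delta)=0$, so
$h^1(\delta)=0$. The exact sequence
\[H^1(S_t,\OO(\delta))\longrightarrow H^1(C,\OO_C)\longrightarrow
H^2(S_t,\OO(\delta-C))\]
then contradicts $h^1(\OO_C)=1$. Hence the face contains $\delta$ or $-\delta$
as well as $C$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
(1) Choose a relatively ample divisor $H$ on $S$. Let
$\pi:X=\mathbb{P}(\OO\oplus\OO(-H))\to S$, and let $\Sigma$ be the section with
normal bundle $\OO(-H)$. The fibers $X_t$ are rational threefolds with
$b_2=\rho=11$. For $m\geq0$ and a divisor $M$ on $S_t$,
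\[H^0(X_t,m\Sigma+\pi^*M)=\bigoplus_{j=0}^mH^0(S_t,M-jH).\]
Since $H$ is ample, it follows that
\[\Eff(X_t)=\RR_{\ge0}\Sigma\oplus\pi^*\Eff(S_t).\]

We have $K_{X_t}=-2\Sigma-\pi^*(C+H)$. The divisor $L=2\Sigma+\pi^*(2C+H)$ is
big on every fiber, and
\[K_{X_t}+uL_t=2(u-1)\Sigma+\pi^*\bigl((2u-1)C+(u-1)H\bigr).\]
Thus $a(X_t,L_t)=1$, and the adjoint class is $\pi^*C$. Its minimal supported
face is $\pi^*(C^\perp\cap\Eff(S_t))$. So $b(X_t,L_t)=11-r(t)$, and Lemma
\ref{nine} completes the proof of (1).

(2) Choose a relatively very ample divisor $H'$ on $X$ such that
$K_{X/T}+H'$ and $K_{X/T}+H'-\pi^*C$ are relatively ample. Take a smooth member
of $|2H'|$ on the generic fiber. After removing finitely many points of $T$, it
defines a double cover $\mu:\widehat X\to X$ with $\widehat X$ and the branch
divisor smooth over $T$. Both
\[K_{\widehat X/T}=\mu^*(K_{X/T}+H')\qquad\text{and}\qquad
\widehat L=K_{\widehat X/T}-\mu^*\pi^*C\]
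are relatively ample.

The anti-invariant part of $H^2(\widehat X_t,\QQ)$ is the second compactly
supported cohomology of a rank one local system on the complement of the branch
divisor. That complement is a smooth affine threefold, so this group vanishes.
Therefore $\mu^*$ identifies the second cohomology groups and the
N\'eron--Severi spaces of $X_t$ and $\widehat X_t$. As $\mu$ is finite, it also
identifies their pseudo-effective cones.

The class $K_{\widehat X_t}-\widehat L_t=\mu^*\pi^*C$ is pseudo-effective and
not big, so $a(\widehat X_t,\widehat L_t)=-1$. Again
$b(\widehat X_t,\widehat L_t)=11-r(t)$, and Lemma \ref{nine} applies. \qed

\end{document}
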